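\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand\A{\mathbb A}
\renewcommand\P{\mathbb P}
\newcommand\Z{\mathbb Z}
\newcommand\bL{\mathbb L}
\newcommand\bX{\mathbb X}
\newcommand\cD{\mathcal D}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cT{\mathcal T}
\newcommand\cU{\mathcal U}
\newcommand\cY{\mathcal Y}
\newcommand\cEnd{\mathcal E\!\mathit{nd}}
\newcommand\uCM{\underline{\mathrm{CM}}}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\RHom{RHom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\depth{depth}
\DeclareMathOperator\rad{rad}
\DeclareMathOperator\tr{tr}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
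\newtheorem{cor}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}

\begin{document}

\title{The non-commutative Bertini theorem in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Bertini theorem for non-commutative resolutions $\End(M)$ to characteristic $p$, and determine its range of validity. It holds whenever the local indecomposable summands of $M$ have rank prime to $p$, and one summand of rank $p$ can make it fail. It holds for all crepant resolutions of dimension $d$ exactly when $d\le2$, or $d=3$ and $p\ge5$.
\end{abstract}

\maketitle

\section{Introduction}

A general hyperplane section of a smooth subvariety of $\P^n$ is smooth, whatever the characteristic. Rennemo, Segal and Van den Bergh \cite{RSV} proved the analogous statement for non-commutative resolutions in characteristic zero. They deduce it from generic smoothness, which is false in characteristic $p$. Here we find out how much of their theorem survives.

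All schemes are Noetherian, excellent and of finite dimension, and varieties are integral.

\begin{defn}[\cite{VdB,RSV}]
A \emph{non-commutative resolution} (NCR) of a normal scheme $X$ is a sheaf of algebras $A=\cEnd(M)$, with $M$ coherent, reflexive and of full support, such that $A(U)$ has finite global dimension for every affine open $U$. It is \emph{crepant} (an NCCR) if $X$ is Gorenstein and $A$ is maximal Cohen--Macaulay.
\end{defn}

In \cite{RSV} the module $M$ is given only on affine open sets. This makes no difference: the reflexive hull of an $A$-stable lattice in the simple module of the generic fibre serves globally.

The obstruction to Bertini's theorem lives on the following locus.

\begin{defn}
We call $A$ \emph{residually separable} at a point $x\in X$, closed or not, if the centre of $A_x/\rad A_x$ is a product of separable extensions of $\kappa(x)$. The \emph{inseparable locus} $W\subset X$ is the closure of the set of points where this fails.
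\end{defn}

Our substitute for generic smoothness is a transversality theorem. A \emph{stratification} is a finite partition into regular locally closed subschemes. A closed subscheme $D$ is \emph{transverse} to it if $D$ is locally cut out by $c$ equations which, at each point of $D$, restrict to part of a regular system of parameters on the stratum through that point. We write $A_D=A\otimes\cO_D$.

\begin{thm}\label{transverse}
Let $A$ be an NCR of $X$. There is a stratification of $X$ with the following properties.
\begin{enumerate}
\item[(a)] Every transverse subscheme $D$ is normal, and $A_D$ gives an NCR of $D\setminus W$, crepant if $A$ is.
\item[(b)] The same holds for a fibre $D=X_y$ of a finite type morphism to a regular scheme, if the restriction of the morphism to each stratum is smooth along $X_y$.
\end{enumerate}
\end{thm}

For varieties in characteristic zero, $W$ is empty and (b) applies to the general fibre. This reproves \cite[Thm.~1.3]{RSV}, and hence the Bertini theorems of that paper. In positive characteristic we obtain the following.

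\begin{thm}\label{bertini}
Let $k$ be a perfect field of characteristic $p>0$, let $A=\cEnd(M)$ be an NCR of a normal $k$-variety $X$, and let $X\to\P^n$ be unramified, for example an embedding. For a general hyperplane $H$, the section $X_H$ is normal and $A_H$ gives an NCR of $X_H\setminus W$, crepant if $A$ is. Moreover $W$ is empty in each of the following cases:
\begin{enumerate}
\item[(a)] for all but finitely many closed points $x$, the indecomposable summands of $M\otimes\cO^{sh}_{X,x}$ have rank prime to $p$;
\item[(b)] $M$ has rank at most $p$;
\item[(c)] $\dim X\le2$;
\item[(d)] $\dim X=3$, $p\ge5$ and $A$ is crepant.
\end{enumerate}
If $k$ is finite, $X\subset\P^n$ and $W=\emptyset$, then the conclusion holds for a set of hypersurfaces $H$ over $k$ of positive density.
\end{thm}

Here $\cO^{sh}$ is the strict henselisation, and density is the limit of the proportion in degree $\delta$ as $\delta\to\infty$. Case (a) covers, in every characteristic, all resolutions for which $M$ is a sum of rank one modules, such as the usual toric ones.

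Unlike its commutative model, the theorem can fail for embeddings.

\begin{thm}\label{counter}
Let $k$ be algebraically closed of characteristic $p>0$. In each of the following cases there are a normal quasi-projective variety $X$, an NCR $A=\cEnd(M)$ and a curve $Z\subset X$, such that $A_D$ has infinite global dimension at every point of $D\cap Z$, for every effective Cartier divisor $D\not\supset Z$.
\begin{enumerate}
\item[(a)] $\dim X=3$, $p$ is arbitrary, and $M$ is a sum of three modules of ranks $1,1,p$.
\item[(b)] $\dim X=3$, $p\in\{2,3\}$, and $A$ is crepant.
\item[(c)] $\dim X=4$, $p\ge5$, and $A$ is crepant.
\end{enumerate}
\end{thm}

\begin{cor}\label{classification}
Over such a field, consider all normal locally closed subvarieties of projective spaces of a given dimension $d$.
\begin{enumerate}
\item[(a)] Every NCR restricts to an NCR on the general hyperplane section if and only if $d\le2$.
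\item[(b)] Every NCCR restricts to an NCCR on the general hyperplane section if and only if $d\le2$, or $d=3$ and $p\ge5$.
\end{enumerate}
\end{cor}

Theorem \ref{counter}(a) shows that summands of rank $p$ cannot be allowed in Theorem \ref{bertini}(a). In terms of the total rank $r$ of $M$, Bertini's theorem holds for $r\le p$ and, by repeating a summand, can fail for every $r\ge p+2$. We do not decide the value $r=p+1$.

For an individual resolution there is an exact, though less explicit, criterion.

\begin{thm}\label{criterion}
Let $k$ be algebraically closed and let $A$ be an NCR of a normal variety $X\subset\P^n$ of positive dimension. There is a constructible conical set $\Sigma\subset T^*\P^n|_X$ with the following property. If $f$ is a local function on $\P^n$ vanishing at a closed point $x\in X$ but not on $X$, then $A_x/f$ has infinite global dimension exactly when $df(x)\in\Sigma$.

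If $\dim\Sigma\le n$, then $A_H$ is an NCR for the general hypersurface $H$ of any degree $\delta\ge1$. If $\dim\Sigma>n$, then $A_H$ is not an NCR for the general $H$ of any degree $\delta\ge3$.
\end{thm}

Several ingredients come from elsewhere. D\'evissage to Azumaya algebras is used for a different purpose in \cite{ELS}. The bound $p\ge5$ comes from the familiar argument with additive functions on valued graphs \cite{HPR}. The example in Theorem \ref{counter}(a) is an inseparable form of the star-shaped reconstruction algebras of \cite{IW}. The crepant examples apply the construction of \cite{HIMO} to the tilting object of \cite{BIY}. Those of dimension three are families of rational double points with inseparable exceptional curves, as in \cite{Li}; see \cite{Hi,ST} for hyperplane sections of canonical threefolds. The dependence on $df(x)$ alone in Theorem \ref{criterion} goes back to Avramov \cite{Av}, and was proved for a class of non-commutative algebras by Negron and Pevtsova \cite{NP}.

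\section{Proofs of the theorems}

The supporting lemmas are collected in Section \ref{lemmas}. Modules are right modules unless stated otherwise.

\subsection{Transversality}

We may assume $X$ integral. Let $U$ be the open set on which $X$ is regular and $M$ is locally free. It contains all points of codimension at most one. Fix a stratification as in Lemma \ref{strata}, with $U$ a union of strata. Thus on each stratum $Z$ the algebra $A_Z$ has a quotient $B_Z$ by a nilpotent ideal, which is Azumaya over a regular finite flat cover $\tilde Z\to Z$.

Call $Z$ \emph{inseparable} if $A$ is not residually separable at its generic point. On every other stratum $\tilde Z\to Z$ is \'etale, so $A$ is residually separable at all of its points. Hence $W$ is the union of the closures of the inseparable strata.

\begin{proof}[Proof of Theorem \ref{transverse}]
Let $D$ be transverse, with local equations $f=(f_1,\dots,f_c)$. Let $x\in D$ lie on the stratum $Z$ with generic point $\eta$.

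(1) \emph{The sequence $f$ is regular on $\cO_{X,x}$ and on $A_x$.} By \eqref{depth}, both $\cO_X$ and $A$ have depth at least $c$ at every point of $D$. So the ideal $(f)$ has grade $c$ on both.

(2) \emph{$D$ is normal and $A_D=\cEnd(M_D^{\vee\vee})$.} For $F=\cO_X$ or $A$, step (1) and \eqref{depth} give
\[
\depth (F_D)_x=\depth F_\eta+\dim\cO_{D\cap Z,x},\qquad
\dim\cO_{D,x}=\dim\cO_{X,\eta}+\dim\cO_{D\cap Z,x}.
\]
Hence $\cO_D$ and $A_D$ satisfy $(S_2)$. If $\dim\cO_{D,x}\le1$ then $\eta\in U$, so $x\in U$. The $f_i$ are independent in the cotangent space of $Z$ at $x$, hence in that of $X$. So $D$ is regular and $M_D$ is free at $x$. It follows that $D$ is normal. The map $A_D\to\cEnd(M_D^{\vee\vee})$ of reflexive sheaves is an isomorphism in codimension one, hence everywhere. If $A$ is crepant, then by (1) $D$ is Gorenstein and $A_D$ is maximal Cohen--Macaulay.

(3) \emph{If $x\notin W$ then $A_x/f$ has finite global dimension.} Put $B=(B_Z)_x$. This is free over $\cO_{Z,x}$, so $f$ is regular on it. A finite projective resolution of $B$ over $A_x$ therefore reduces to one of $B/f$ over $A_x/f$. Since $\tilde Z\to Z$ is \'etale and $D\cap Z$ is regular, $B/f$ is Azumaya over a regular ring, and so has finite global dimension. Every simple $A_x/f$-module is a $B/f$-module, so it has finite projective dimension over $A_x/f$.

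With Lemma \ref{open} this proves (a). For (b), apply the same argument on $X\times_Y\Spec\cO_{Y,y}$, where $Y$ is the target, taking for $f$ a regular system of parameters at $y$.
\end{proof}

\subsection{The inseparable locus}

\begin{prop}\label{insep}
Let $Z$ be an inseparable stratum, and let $p$ be the characteristic of its function field.
\begin{enumerate}
\item[(a)] For every $x\in Z$, the module $M\otimes\cO^{sh}_{X,x}$ has an indecomposable summand of rank divisible by $p$, and another of rank prime to $p$.
\item[(b)] $Z$ has codimension at least $2$. If $A$ is crepant and $p\ge5$, it has codimension at least $3$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $O=\cO^{sh}_{X,x}$, and extend $M$ and $A$ to $O$ without changing notation. The global dimension remains finite, since $A_x/\rad A_x$ remains semisimple and of finite projective dimension. Let $M_i$ be the distinct indecomposable summands of $M$, with idempotents $e_i$ and ranks $r_i$. Let $r$ be the rank of $M$.

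(a) The left $A$-module $M$ has a finite resolution by sums of the modules $Ae_i$, which have rank $rr_i$ over $O$. So the $r_i$ have no common factor, and one of them is prime to $p$.

Let $\mathfrak q\subset O$ be the ideal of $Z$. It is prime because $O/\mathfrak q$ is regular. Over the strictly henselian ring $O/\mathfrak q$, the algebra $B_Z$ becomes a product of matrix algebras over regular local rings. One of these rings has a fraction field $L$ which is inseparable over $\kappa(\mathfrak q)$. Lift a primitive idempotent of that factor to $A$, and let $N$ be the corresponding indecomposable summand of $M$. Then $L$ is the quotient of $\End(N)\otimes\kappa(\mathfrak q)$ by a nilpotent ideal. By Lemma \ref{trace}, $p$ divides the rank of $N$.

(b) In codimension at most one $A$ is a matrix algebra, which gives the first claim. Suppose that $A$ is crepant, $p\ge5$ and $Z$ has codimension two, and take for $x$ its generic point. The residue field $\kappa$ of $O$ is separably closed. So $L_i=\End(M_i)/\rad$ is a purely inseparable field extension of $\kappa$, and its degree $d_i$ is a power of $p$. It suffices to show that every $d_i$ is $1$, since this contradicts the inseparability of $Z$.

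Let $J=\rad A$ and $m_{ij}=\dim_\kappa e_i(J/J^2)e_j$, a multiple of both $d_i$ and $d_j$. By Lemma \ref{duality}, the $i$th simple module has minimal resolution
\[
0\to e_iA\to\bigoplus_j(e_jA)^{m_{ij}/d_j}\to e_iA,
\]
and the dual complex is the minimal resolution of the $i$th simple left module. Hence $m_{ij}=m_{ji}$. Taking ranks gives $2r_i=\sum_jm_{ij}r_j/d_j$. If $m_{ij}\ne0$, multiplying the inequalities $2r_i\ge m_{ij}r_j/d_j$ and $2r_j\ge m_{ij}r_i/d_i$ gives
\[
4\ge\frac{m_{ij}^2}{d_id_j}\ge\max\Big(\frac{d_i}{d_j},\frac{d_j}{d_i}\Big).
\]
As $p\ge5$, we get $d_i=d_j$. The graph with edges $\{i,j\}$ for $m_{ij}\neq0$ is connected, because $A$ has no non-trivial central idempotent. So all the $d_i$ are equal. Some $r_i$ is prime to $p$, and for that index $d_i=1$ by Lemma \ref{trace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bertini}]
The strata are smooth because $k$ is perfect. By the classical Bertini theorem for unramified maps \cite[\S6]{Jo}, the general $X_H$ is transverse to all of them, so Theorem \ref{transverse} applies. Closed points have perfect residue fields, so an inseparable stratum has positive dimension. By Proposition \ref{insep}, each of (a)--(d) rules out such a stratum.

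For finite $k$, apply Poonen's sieve \cite[Thm.~1.3]{Po}, asking at each closed point for transversality to the stratum through it. It shows that the transverse hypersurfaces have density $\prod_Z\zeta_Z(\dim Z+1)^{-1}>0$.
\end{proof}

\subsection{A threefold in every characteristic}

From now on $k$ is algebraically closed. In the examples it has characteristic $p$, and $t=s^p$.

\begin{proof}[Proof of Theorem \ref{counter}(a)]
Put $T=k[t]$ and $T'=k[s]$. The divisor $\{x^p=ty^p\}\subset\P^1_T$ is isomorphic to $\Spec T'$. Let $\bX$ be the square root stack along it, with root divisor $\cD=\Spec T'\times B\mu_2$. Let $\varepsilon$ be the non-trivial character of $\mu_2$. The chart $y=1$ of $\bX$ is $[\Spec k[x,u]/\mu_2]$, with $t=x^p-u^2$.

(1) \emph{A tilting bundle.} The map $x-sy\colon\cO\otimes_TT'\to\cO(1)\otimes_TT'$ has cokernel $\cO_{2\cD}$. So there is an intermediate vector bundle $\cN$ of rank $p$, with exact sequences
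\[
0\to\cN\to\cO(1)^p\to\cO_\cD\to0,\qquad
0\to\cO^p\to\cN\to\cO_\cD\otimes\varepsilon\to0.
\]
The normal bundle of $\cD$ is $\varepsilon$, so
\begin{gather*}
\RHom(\cO(i),\cO_\cD\otimes\varepsilon)=0=\RHom(\cO_\cD,\cO(i)),\\
\RHom(\cO_\cD,\cO_\cD\otimes\varepsilon)=T'[-1].
\end{gather*}
These formulas and the two sequences show that $\cT=\cO\oplus\cN\oplus\cO(1)$ has no higher self-extensions, and that $A_0=\End(\cT)$ is triangular with diagonal entries $T,T',T$. In particular $A_0$ has finite global dimension. The thick subcategory generated by $\cT$ contains all $\cO(i)$ and $\cO_\cD$, hence all $\cO(i)(-\cD)$. So $\cT$ is a tilting bundle.

(2) \emph{The resolution.} Let $\cL=\cO(\cD)\otimes\cO(a)$, so that $\cL^2=\cO(p+2a)$. For $a\gg0$, the bundle $\cEnd(\cT)\otimes\cL^j$ has no higher cohomology for $j\ge0$ and no sections for $j<0$. Put
\[
\cY=\Spec_\bX\bigoplus_{j\ge0}\cL^j,\qquad S=\Gamma(\cY,\cO),\qquad X=\Spec S,\qquad Z=\Spec S_0=\Spec T.
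\]
The pullback $\cT_\cY$ is a tilting bundle. With $A=\End(\cT_\cY)$ we get an equivalence $D_{qc}(\cY)\simeq D(A)$ which matches perfect complexes.

The variety $X$ is a normal threefold. Since $\mu_2$ acts faithfully on $\cL$, the complement of the zero section $\bX\subset\cY$ is a regular scheme, isomorphic to $X\setminus Z$. Let $M$ be the reflexive extension of $\cT_\cY$ from this open set. Its three summands have ranks $1,p,1$, and the vanishing for $j<0$ gives $A=\End_S(M)$.

Away from $Z$, the algebra $A$ is Azumaya over a regular scheme. The simple modules at closed points of $Z$ are $A_0$-modules. The $A$-module $A_0$ is perfect, because it corresponds to the perfect complex $\cT_\cY\otimes\cO_\bX$. So these simple modules have finite projective dimension, and $A$ is an NCR by Lemma \ref{open}.

(3) \emph{Divisors.} Let $0\ne f\in S$ vanish at the point $z\in Z$ where $t=s_0^p$. The restriction of $\cT_\cY$ to $\cY_f=\{f=0\}$ is tilting, with endomorphism algebra $A/f$. Suppose $A/f$ has finite global dimension at $z$. Then the structure sheaf of the residual gerbe at any closed point of $\cY_f$ over $z$ is perfect.

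Consider the chart $[\Spec k[x,u,w]/\mu_2]$ of $\cY$, where $w$ is the fibre coordinate and $u,w$ have weight $\varepsilon$. Let $\mathfrak m=(x-s_0,u,w)$. By flat pullback, the residue field at $\mathfrak m$ is perfect over $k[x,u,w]/f$. But
\[
t-s_0^p=(x-s_0)^p-u^2\in\mathfrak m^2,\qquad S_{>0}\subset(uw,w^2)\subset\mathfrak m^2.
\]
So $f\in\mathfrak m^2$, and $k[x,u,w]/f$ is singular at $\mathfrak m$. This is a contradiction.
\end{proof}

\subsection{Crepant examples}

We begin over $K=k(t)$, and put $L=k(s)$. Let
\[
\phi=\begin{cases}x(x^2-ty^2)&p=2,\\ x^p-ty^p&p\ge3,\end{cases}
\qquad q=\deg\phi,\qquad
m=\begin{cases}1&p\le3,\\2&p\ge5,\end{cases}
\]
and let
\[
R=K[x,y,u_1,\dots,u_m]/(\phi+u_1^2+\dots+u_m^2).
\]
The Jacobian criterion, including the derivation $\partial/\partial t$, shows that $R$ has an isolated singularity. Grade $R$ by the abelian group $\bL=\langle\vec c,\vec u_1,\dots,\vec u_m\mid2\vec u_i=q\vec c\,\rangle$, with $\deg x=\deg y=\vec c$ and $\deg u_i=\vec u_i$. The canonical module is $R(\omega)$, where $\omega=(q-2)\vec c-\sum\vec u_i$. Hence
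\[
S=\bigoplus_{j\ge0}S_j,\qquad S_j=R_{-j\omega},
\]
is a normal Gorenstein ring of dimension $m+1$, with canonical module $S(-1)$.

If $m=1$ then $S=R$. If $m=2$ then $S=R^{\mu_8}$, where $(x,y,u_1,u_2)$ have weights $(2,2,p,p+4)$. This action is free outside the codimension two locus $u_1=u_2=0$. In both cases a monomial of degree $-\omega$ must be divisible by every $u_i$. The quotient would have the negative degree $(2-q)\vec c$, so
\begin{equation}\label{gap}
S_1=0.
\end{equation}

\begin{prop}\label{nccr}
There are a graded reflexive $S$-module $M$, such that $A=\End_S(M)$ is an NCCR at the vertex $S_{>0}$, and a surjection of graded $S$-algebras $A\to L$, with $L$ in degree zero. The $A$-module $L$ has a graded projective resolution $F$ of length $m+1$ with
\begin{equation}\label{spherical}
F\otimes_AL=L\oplus L(-1)[m+1].
\end{equation}
\end{prop}

\begin{proof}
(1) \emph{The stable category.} Let $g$ be a homogeneous polynomial, and adjoin a variable $u$ whose degree is a new generator $\vec u$ with $2\vec u=\deg g$. A graded maximal Cohen--Macaulay module over $\{g+u^2=0\}$ is then the same thing as a graded matrix factorisation of $-g$. Applying this $m$ times, with Eisenbud's theorem \cite{Ei}, gives an equivalence of stable categories
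\[
\uCM^{\bL}R\simeq\uCM^{\Z}C,\qquad C=K[x,y]/\phi.
\]
Put $Q=C[y^{-1}]$ and $V_i=C(i)_{\ge0}$. As $C$ is reduced, \cite[Thm.~1.4, Cor.~1.5]{BIY} apply, over any field. They say that $V=V_1\oplus\dots\oplus V_{q-1}$ is a tilting object, giving $\uCM^\Z C\simeq D^b(\operatorname{mod}\Gamma)$. Here $\Gamma=\End(V)$ is triangular, with
\[
\Hom(V_i,V_j)=C_{j-i}\quad(i\le j\le q-2),\qquad\Hom(V_i,V_{q-1})=Q_{q-1-i}.
\]
The ring $Q_0$ is $L$, or $K\times L$ if $p=2$. Let $N$ be the summand of $V_{q-1}$ with endomorphism ring $L$.

We claim that $\Gamma$ has global dimension at most $m$. View left modules as covariant functors, and note that those supported at $V_{q-1}$ are projective. So the simple functor at $V_{q-2}$ has projective dimension at most one, which settles $q=3$. For $i\le q-3$, the simple functor at $V_i$ is the cokernel of $(x,y)\colon\Hom(V_{i+1},-)^2\to\Hom(V_i,-)$. The kernel is supported at $V_{q-1}$ if $i=q-3$. For smaller $i$ it is $\Hom(V_{i+2},-)$, by exactness of the Koszul complex. This proves the claim.

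(2) \emph{Cluster tilting.} Let $\nu$ be the Serre functor and $\nu_m=\nu[-m]$. By Auslander--Reiten duality, $\nu_m$ is the twist $(\omega)$ on $\uCM^\bL R$. Stable Hom modules have finite length, so $\Hom(\Gamma,\nu_m^{-j}\Gamma)=0$ for $j\gg0$. For an algebra of global dimension at most $m$ with this property, the objects $\nu_m^j\Gamma$, $j\in\Z$, additively generate an $m$-cluster tilting subcategory \cite[Thm.~1.23]{Iy}.

Regard $V$ as an $R$-module without free summands. Put $\tilde M=V\oplus\bigoplus_gR(g)$, where $g$ runs through representatives of $\bL/\Z\omega$, and let $\cU=\operatorname{add}\{\tilde M(j\omega):j\in\Z\}$. Cluster tilting means that a graded maximal Cohen--Macaulay module $Y$ lies in $\cU$ exactly when $\Ext^i(\cU,Y)=0$ for $0<i<m$. Let
\[
M=\bigoplus_j\tilde M_{-j\omega},\qquad A=\bigoplus_j\End_R(\tilde M)_{-j\omega}.
\]
Since $\Spec R\to\Spec S$ is a torsor in codimension one, $A=\End_S(M)$.

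If $m=1$, then $A$ is Cohen--Macaulay because it is reflexive. If $m=2$, the second local cohomology of $\End_R(\tilde M)$ is the finite length module $\Ext^1_R(\tilde M,\tilde M)$. This vanishes in the degrees $\Z\omega$, so again $A$ is Cohen--Macaulay.

A second syzygy of a finitely generated graded $A$-module has the form $\Hom(\cU,Y)$ with $\depth Y\ge2$. If $m=1$ then $Y\in\cU$. If $m=2$, the kernel $Y'$ of a right $\cU$-approximation of $Y$ is maximal Cohen--Macaulay with $\Ext^1(\cU,Y')=0$, so $Y'\in\cU$. Hence the graded simple modules have finite projective dimension, and $A$ is an NCCR at the vertex.

(3) \emph{The quotient $L$.} Let $e\in A$ be the idempotent of $N$. We claim that $A/A(1-e)A=L$. We must show that for $j\ne0$, every stable map $\nu_m^jN\to N$ factors through other summands of $V$.

For $i>0$ the complex $\nu_m^i\Gamma$ has cohomology in degrees $\ge m$, so $\Hom(N,\nu_m^iN)=0$. This deals with $j<0$. For $j>0$ it gives $\Hom(\nu_m^jN,\nu N)=0$ by duality. Now $N$ has no maps to the other summands of $V$, so $\nu N$ is the simple top of the projective $\Gamma$-module $N$. Our map therefore factors through $\rad N$. There is a resolution $0\to P_2\to P_1\to\rad N\to0$ by projectives not involving $N$, with $P_2=0$ if $m=1$. Since $\Hom(\nu_m^jN,P_2[1])=0$, the map factors through $P_1$. This proves the claim.

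It follows that $\Ext^1_A(L,L)=0$, for left and for right modules. Let $F$ be the minimal graded resolution of $L$. Then $F_0=eA$, and $F_{m+1}=eA(-1)$ by Lemma \ref{duality}. No shift of $eA$ occurs in $F_1$, and by the same lemma none occurs in $F_m$. As $m\le2$, this gives \eqref{spherical}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}(b),(c)]
The ring $S$ has an evident graded model over $k[t]$. For suitable $h\ne0$, all the data of Proposition \ref{nccr} extend over $T=k[t,1/h]$, with $L$ replaced by $T'=T[s]$. We keep the notation $S,M,A,F$ for the extensions. Normality, the Gorenstein and Cohen--Macaulay properties, and finite global dimension (Lemma \ref{open}) are open conditions. So $A$ is an NCCR on an open set $X\subset\Spec S$ meeting the curve $\Spec S_0$. Let $Z$ be the intersection. Note that $\dim X=m+2$.

For use in the corollary, adjoin variables $w=(w_1,\dots,w_l)$ of degree zero, where $l\ge0$. Let $f\in S[w]$ have degree zero part $f_0\in T[w]$, with $f_0\neq0$. We prove:
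\begin{itemize}
\item[$(*)$] If $f_0$ and all $\partial f_0/\partial w_i$ vanish at a closed point $z\in Z\times\A^l$, then $A[w]/f$ has infinite global dimension at $z$.
\end{itemize}
The theorem is the case $l=0$.

Let $E$ be the residue field of $T'[w]$ at the point $(s_0,w_0)$ over $z$. Lift multiplication by $s-s_0$ to a degree zero endomorphism of $F$, take its cone, and tensor with the Koszul complex of $w-w_0$. This gives a graded projective resolution $G$ of $E$ over $A[w]$. By \eqref{spherical}, the complex $\bar G=G\otimes_{A[w]}T'[w]$ lies in internal degrees $0$ and $1$. Its degree zero part $\bar G_{(0)}$ is the Koszul resolution of $E$ over $T'[w]$.

The endomorphisms of $G$ of internal degree $0$ or $\ge2$ span a dg subalgebra of $\End(G)$, which is a direct summand as a complex. It contains $f$, by \eqref{gap}. By Lemma \ref{homotopies} we can choose higher homotopies for $f$ inside it. Their components of degree $\ge2$ act by zero on $\bar G$. So they preserve both graded pieces of $\bar G$, and they induce higher homotopies for $f_0$ on $\bar G_{(0)}$. Since $\Hom(G,E)=\Hom(\bar G,E)$, the same lemma shows that
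\[
\Ext^*_{T'[w]/f_0}(E,E)\quad\text{is a direct summand of}\quad\Ext^*_{A[w]/f}(E,E).
\]
But $\partial f_0/\partial s=0$, because $t=s^p$. So $T'[w]/f_0$ is singular at $(s_0,w_0)$, and the left side is unbounded. This proves $(*)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classification}]
The positive statements are Theorem \ref{bertini}(c),(d). In any embedding of the examples of Theorem \ref{counter}, the general hyperplane meets $Z$ without containing it.

For higher dimensions take the NCCR $A[w]$ of $X\times\A^l$ above. Embed this variety in affine space by $t$, the functions $w_i$ and $w_i^{p+1}$, and homogeneous generators of $S$ of positive degree. A general hyperplane has
\[
f_0=a+bt+\sum_i(c_iw_i+c_i'w_i^{p+1}).
\]
Solve $c_i+c_i'w_i^p=0$ for $w_i$, and then $f_0=0$ for $t$. Since $a$ is general, the resulting point lies in $Z\times\A^l$, and $(*)$ applies.
\end{proof}

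\subsection{The exact criterion}

\begin{proof}[Proof of Theorem \ref{criterion}]
To construct $\Sigma$ we may assume that $X$ is affine and lies in a chart $\A^n$ with coordinates $x_i$. Let $b$ be the global dimension of $A$. A simple $A_x/f$-module of finite projective dimension has projective dimension less than $b$, by the change of rings theorem. So $A_x/f$ has infinite global dimension exactly when $\Ext^b_{A_x/f}(E,E')\ne0$ for some simple modules $E,E'$.

Fix a stratum $Z$, and an affine \'etale cover $Z'\to\tilde Z$ which splits $B_Z$. On $P=Z'\times_ZZ'$ we get two families $\mathcal E,\mathcal E'$ of $A$-modules, locally free over $P$. Their closed fibres run through all pairs of simple modules at a common closed point of $Z$.

Resolve $\mathcal E$ by a complex $G$ of finitely generated projective $A\otimes_k\cO(P)$-modules. Adjoin variables $a_1,\dots,a_n$, and choose higher homotopies for $\sum a_i(x_i\otimes1-1\otimes x_i)$. The complex of Lemma \ref{homotopies}, with coefficients in $\mathcal E'$, is then a complex of vector bundles on $P\times\A^n$.

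Write $f=\sum g_i\,(x_i-x_i(x))$. Restricting to a point of $P$ over $x$ and substituting $a_i=g_i$ gives higher homotopies for $f$. On a simple module at $x$, the function $g_i$ acts as the scalar $(\partial f/\partial x_i)(x)$. So the fibre of our complex at $a=df(x)$ computes $\Ext^*_{A_x/f}(E,E')$. The locus where the fibre has cohomology in degree $b$ is closed. Take for $\Sigma$ the union over all strata of the images of these loci. It is constructible, and its defining property shows that it is conical and independent of choices.

By steps (1) and (2) in the proof of Theorem \ref{transverse}, for general $H$ only the global dimension of $A_H$ is in question. Let $\mathcal V$ be the space of forms of degree $\delta$. Prescribing a 1-jet at a point imposes $n+1$ independent conditions on $\mathcal V$. So the bad forms have dimension at most $\dim\mathcal V+\dim\Sigma-n-1$, which settles the case $\dim\Sigma\le n$.

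Otherwise choose an irreducible locally closed $\Sigma'\subset\Sigma$ of dimension $n+1$ lying over one chart. Then
\[
I=\{(x,\xi,f)\in\Sigma'\times\mathcal V: f(x)=0,\ df(x)=\xi\}
\]
is irreducible of dimension $\dim\mathcal V$. Fix $(x_0,\xi_0)\in\Sigma'$, and let $\mathcal V_0$ be the fibre of $I$ over it. For $\delta\ge3$, the 1-jets at two distinct points can be prescribed independently. So the part of $I$ with $f\in\mathcal V_0$ and $x\ne x_0$ has dimension at most $\dim\mathcal V_0$. Hence the fibre of $I\to\mathcal V$ over a general $f\in\mathcal V_0$ is finite and non-empty. It follows that $I\to\mathcal V$ is dominant.
\end{proof}

\section{Technical lemmas}\label{lemmas}

\begin{lem}\label{strata}
Let $A$ be a coherent $\cO_X$-algebra with full support, and let $U\subset X$ be open. There is a stratification with $U$ a union of strata, such that each stratum $Z$ is affine and integral, with generic point $\eta$ say, and the following hold.
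\begin{enumerate}
\item[(a)] $A_Z$ has a nilpotent ideal whose quotient $B_Z$ is Azumaya over a regular scheme $\tilde Z$, finite and flat over $Z$.
\item[(b)] If $A$ is residually separable at $\eta$, then $\tilde Z\to Z$ is \'etale.
\item[(c)] For $x\in Z$ and $F=\cO_X$ or $A$,
\begin{equation}\label{depth}
\begin{split}
\depth F_x&=\depth F_\eta+\dim\cO_{Z,x},\\
\dim\cO_{X,x}&=\dim\cO_{X,\eta}+\dim\cO_{Z,x}.
\end{split}
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
By Noetherian induction it is enough to obtain these properties on a dense open subset of a given integral subscheme, with generic point $\eta$. The radical of $A\otimes\kappa(\eta)$ is nilpotent, and the quotient is Azumaya over its centre, a product of finite extensions of $\kappa(\eta)$. This situation spreads out, and regular loci are open by excellence, so we get (a) and (b). Finally, depth and dimension are additive along a dense open subset of an integral subscheme \cite[\S6.10]{EGA}. For regular $Z$ this is (c).
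\end{proof}

We use three standard facts about module-finite algebras. Over a local ring, the global dimension is the largest projective dimension of a simple module. In general it is the supremum of the global dimensions of the stalks. An Azumaya algebra has the same global dimension as its centre.

\begin{lem}\label{open}
For $A$ as above, the set of points $x$ where $A_x$ has finite global dimension is open. For every affine open subset $U$ of this set, $A(U)$ has finite global dimension.
\end{lem}

\begin{proof}
Assume $X$ affine, and let $B_Z'$ be the image of $A$ in $\Gamma(Z,B_Z)$. Its stalks at points of $Z$ are those of $B_Z$. Suppose $A_x$ has finite global dimension $b$. Then the finitely many modules $B'_Z$ have projective dimension at most $b$ on a neighbourhood of $x$. A simple module at any point of this neighbourhood is a module over some $B_Z$, so it has projective dimension at most $b+\dim X$. Both claims follow.
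\end{proof}

\begin{lem}\label{trace}
Let $N$ be a finitely generated torsion-free module over a normal domain $O$, and let $\mathfrak q$ be a prime with residue field $\kappa$ of characteristic $p$. Suppose that a field $L$ is the quotient of $\End(N)\otimes\kappa$ by a nilpotent ideal. If $p$ does not divide the rank of $N$, then $L/\kappa$ is separable.
\end{lem}

\begin{proof}
By normality, the characteristic polynomial of $a\in\End(N)$ has coefficients in $O$. The theorem on symmetric functions then gives $\tr(a^p)\equiv\tr(a)^p$ modulo $pO$. So the trace induces a linear form $\tau$ on $\End(N)\otimes\kappa$ with $\tau(a^p)=\tau(a)^p$. This form kills nilpotent elements, so it descends to $L$.

Since $\tau(1)\ne0$ and $L$ is a field, the pairing $\tau(ab)$ is non-degenerate. For a basis $(b_i)$ of $L/\kappa$ we get
\[
\det\big(\tau(b_i^pb_j^p)\big)=\det\big(\tau(b_ib_j)\big)^p\ne0.
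\]
So $(b_i^p)$ is again a basis. Thus $L=\kappa L^p$, which means that $L/\kappa$ is separable.
\end{proof}

The next lemma is the usual Calabi--Yau property of an NCCR, cf.~\cite{IR}.

\begin{lem}\label{duality}
Let $O$ be a normal Gorenstein domain of dimension $d$, either henselian local, or connected graded with canonical module $O(-1)$. Let $A=\End_O(M)$ be an NCCR at the closed point or vertex. Let $F$ be the minimal (graded) resolution of a simple module $E$ with projective cover $eA$. Then $F$ has length $d$, and $F_d$ is $eA$, respectively $eA(-1)$. Up to shifts, $\Hom_A(F,A)$ is the minimal resolution of the simple top of $Ae$.
\end{lem}

\begin{proof}
The trace pairing gives a bimodule map $A\to\Hom_O(A,O)$. It is an isomorphism in codimension one, hence everywhere. As $A$ is Cohen--Macaulay, we get $\RHom_A(E,A)=\RHom_O(E,O)$. The right side is the Matlis dual of $E$ placed in cohomological degree $d$, and twisted by $(1)$ in the graded case. The finite minimal complex $\Hom_A(F,A)$ is therefore its minimal resolution.
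\end{proof}

Finally we recall the construction of Shamash and Eisenbud \cite[\S7]{Ei}, which does not need commutativity. Let $G$ be a projective resolution of a module $E$ over a ring $\Lambda$, and let $f$ be a central element killing $E$. \emph{Higher homotopies} for $f$ are endomorphisms $\sigma_i$ of $G$ of homological degree $2i-1$, for $i\ge0$, such that $\sigma_0$ is the differential and
\[
\sum_{i+j=l}\sigma_i\sigma_j=\begin{cases}f&l=1,\\0&l\ne1.\end{cases}
\]

\begin{lem}\label{homotopies}
Higher homotopies exist. They can be chosen in any dg subalgebra of $\End(G)$ which contains $f$ and is a direct summand as a complex. If $f$ is a non-zero-divisor, then for any higher homotopies and any $\Lambda/f$-module $E'$, the complex
\[
\Big(\Hom_\Lambda(G,E')[\chi],\ \sum_i\sigma_i^*\chi^i\Big),\qquad\deg\chi=2,
\]
computes $\Ext^*_{\Lambda/f}(E,E')$.
\end{lem}

\begin{proof}
In such a subalgebra $f$ is a boundary, which gives $\sigma_1$, and there is no homology in positive degrees. For $l\ge2$ the element $\sum_{0<i<l}\sigma_i\sigma_{l-i}$ is a cycle of degree $2l-2$. It is therefore a boundary, which gives $\sigma_l$.

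The $\sigma_i$ define a differential on $\bigoplus_{i\ge0}(G/f)[2i]$. If $f$ is a non-zero-divisor, the homology of $G/f$ is $E$ in degrees $0$ and $1$, and $\sigma_1$ induces an isomorphism between these two groups. Filtering by $i$ shows that the total complex is a projective resolution of $E$ over $\Lambda/f$. Now apply $\Hom(-,E')$.
\end{proof}

\end{document}
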